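\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{main*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Vanishing simplicial volume for affine manifolds without asphericity}
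\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucher, Connell and Lafont proved that a closed aspherical affine manifold has zero simplicial volume if its holonomy is injective and contains a translation. We weaken all three hypotheses. In particular, asphericity is replaced by a polynomial identity for the action of the translations on the homology of the holonomy cover, up to the middle dimension. The proof gives a criterion for arbitrary manifolds with linear fundamental group, and for these the range of degrees is optimal. For quotients of open subsets of affine space, we show that no hypothesis on the homology or on the kernel of the holonomy is needed.
\end{abstract}

\maketitle

\section{Introduction}

Few restrictions are known on the topology of a closed affine manifold $M$. Bucher, Connell and Lafont \cite{BCL} showed that the simplicial volume $\norm{M}$ is zero when $M$ is aspherical and its holonomy representation is injective and contains a non-trivial translation. The purpose of this note is to go beyond aspherical manifolds. We write $H$ for the holonomy group and $\widehat M$ for the holonomy cover, so that $M=\widehat M/H$. We prove:

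\begin{main*}
Let $M$ be a closed affine $n$-manifold whose holonomy representation has amenable kernel. Let $A$ be a torsion-free abelian normal subgroup of $H$, for instance the translational subgroup $H\cap\R^n$. Suppose that some non-zero element of $\Z[A]$ annihilates $H_j(\widehat M;\Q)$ for all $j\leq n/2$. Then $\norm{M}=0$.

If $\chi(M)=0$, it is enough to assume the annihilation for $j<n/2$. The equality $\chi(M)=0$ holds whenever $H\cap \R^n$ is non-trivial and discrete.
\end{main*}

All manifolds are smooth, connected and of positive dimension. The simplicial volume of a closed oriented manifold is the $\ell^1$-seminorm of its real fundamental class \cite{Gr82}. In the non-orientable case one takes half the simplicial volume of the orientation cover. An affine structure on $M$ determines a holonomy representation $\rho:\pi_1(M)\to\Aff(\R^n)=\R^n\rtimes \GL_n(\R)$ and an equivariant local diffeomorphism $\widetilde M\to\R^n$, the developing map. Thus $H=\rho(\pi_1(M))$ and $\widehat M=\widetilde M/\ker\rho$.

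In the setting of \cite{BCL} the cover $\widehat M$ is contractible. So $1-\tau$ annihilates all of its homology, for any translation $\tau\in H$, and we recover their theorem. More generally, our hypothesis holds if some $\tau\neq 1$ in $A$ satisfies a polynomial equation on the homology groups in question. This is automatic when they are finite dimensional, and we obtain:

\begin{corollary}\label{cor:homotopy}
Let $M$ be a closed affine $n$-manifold with injective holonomy. Then $\norm{M}=0$ in each of the following cases.
\begin{enumerate}
\item The group $\pi_1(M)$ has an infinite amenable normal subgroup, and $\pi_j(M)\otimes\Q$ is finite dimensional for $2\leq j\leq n/2$.
\item The translational subgroup is non-trivial and discrete, and $\pi_j(M)\otimes\Q$ is finite dimensional for $2\leq j<n/2$.
\end{enumerate}
\end{corollary}

For $n=4$, the condition on the homotopy groups in (2) is empty.

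Our second result uses the geometry of the developing map instead. An affine manifold is \emph{Kleinian} if it has the form $\Om/H$, where $H<\Aff(\R^n)$ acts freely and properly discontinuously on a connected open set $\Om\subset\R^n$. Complete manifolds are the case $\Om=\R^n$. In general a Kleinian manifold is not aspherical, and the kernel $\pi_1(\Om)$ of its holonomy need not be amenable.

\begin{theorem}\label{thm:kleinian}
Let $M=\Om/H$ be a closed Kleinian affine $n$-manifold. If $H$ has an infinite amenable normal subgroup, then $M$ has an open cover of multiplicity at most $n$ by amenable sets, and $\norm{M}=0$.

If $H\cap\R^n$ has rank $k\geq1$, then $\Om$ is invariant under all translations in the real span of $H\cap\R^n$. Their orbits project to a foliation of $M$ by closed leaves, each finitely covered by a $k$-torus.
\end{theorem}

Here a subset of $M$ is \emph{amenable} if the fundamental group of each of its path components has amenable image in $\pi_1(M)$.

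\begin{corollary}\label{cor:discrete}
If a closed Kleinian affine manifold $\Om/H$ has positive simplicial volume, then the linear part $H\to\GL_n(\R)$ is injective and has discrete image.
\end{corollary}

\begin{remark}
The closest earlier work after \cite{BCL} is that of Casali and Moraschini \cite{CM25}. They proved the first assertion of Theorem \ref{thm:kleinian} for complete manifolds, using a Seifert fibering due to Kamishima. In the incomplete case the new point is to show that the fibers do not leave $\Om$. For recent work on the completeness of Kleinian manifolds, see \cite{DGH26}.
\end{remark}

\begin{remark}
It is conjectured in \cite{BCL} that every closed affine manifold has zero simplicial volume. We do not settle this. Nor do we know whether the homological hypothesis can be deleted from the {\bf Main Theorem} when $A$ is non-trivial. We show in Section \ref{sec:concluding} that deleting it would require a further use of the affine structure.
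\end{remark}

\section{Normal abelian subgroups and the signature operator}\label{sec:criterion}

The argument in \cite{BCL} shows that the quotient of $\pi_1(M)$ by the translations has cohomological dimension less than $n$. Without asphericity there is no such bound. We will show directly that the fundamental class dies in this quotient, by twisting the signature operator with a character.

The idea of comparing twisted and untwisted signatures goes back to Lusztig \cite{Lu72}. The way we use it is modeled on Weinberger's vanishing theorem for the higher signatures of homologically trivial finite group actions \cite{We87}; see also Browder--Hsiang \cite{BH82}. The use of Kaplansky's theorem in the middle dimension is familiar from Rosset \cite{Ro84} and from Hillman's asphericity criteria in dimension four \cite[Chapter 3]{Hi02}.

Here is the criterion. It does not involve an affine structure.

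\begin{theorem}\label{thm:criterion}
Let $M$ be a closed oriented $n$-manifold. Let $\widehat M\to M$ be a regular cover whose deck group $H$ is a subgroup of some $\GL_d(\C)$, and such that $\pi_1(\widehat M)$ is amenable. Let $A\triangleleft H$ be abelian, and let $r\in\C[A]$ be non-zero. Assume that either
\begin{enumerate}
\item[(a)] $r$ annihilates $H_j(\widehat M;\C)$ for all $j\leq n/2$, or
\item[(b)] $r$ annihilates $H_j(\widehat M;\C)$ for all $j<n/2$, and $\chi(M)=0$.
\end{enumerate}
Then $\norm{M}=0$.
\end{theorem}

We first fix some notation. Let $X$ be a closed oriented $n$-manifold with a triangulation, $f:\pi_1(X)\to\La$ a homomorphism, and $\theta:\pi_1(X)\to U(1)$ a character with finite image. Give $R=\C[\La]$ its usual conjugate-linear involution. Then $g\mapsto\theta(g)f(g)$ defines a homomorphism $\Z[\pi_1(X)]\to R$ of rings with involution. Hence
\[
C(X;f,\theta):=R\otimes_{\Z[\pi_1(X)]}C_*(\widetilde X)
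\]
is a finite complex $C$ of finitely generated free $R$-modules, and Poincar\'e duality gives a chain equivalence $C^{n-*}\simeq C$.

\begin{lemma}\label{lem:half}
Let $C=C(X;f,\theta)$. Suppose that $H_j(C)=0$ for all $j\leq n/2$, or that $H_j(C)=0$ for all $j<n/2$ and $\chi(X)=0$. Then $C$ is contractible.
\end{lemma}

\begin{proof}
Suppose that $H_j(C)=0$ for $j<m$. Splitting off contractible summands from the bottom, we see that $C$ is chain equivalent to a finite complex $D$ of finitely generated projective modules concentrated in degrees $\geq m$. By duality, $C$ is also equivalent to a complex of projective modules concentrated in degrees $\leq n-m$. If $m>n/2$, it follows that $C$ is acyclic, and so contractible.

The remaining case is $n=2m$ and $\chi(X)=0$. Now the only homology of $C$ is $P=H_m(C)$, so $D$ is a shifted projective resolution of $P$. For every $R$-module $E$ we get
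\[
\Ext^1_R(P,E)=H^{m+1}(C;E)=0,
\]
because $C$ is equivalent to a complex concentrated in degrees $\leq m$. Thus $P$ is finitely generated and projective. In $K_0(R)$ we have $(-1)^m[P]=\chi(X)[R]=0$, so $P\oplus R^s\cong R^s$ for some $s$. By Kaplansky's theorem, a one-sided inverse in a matrix ring over $\C[\La]$ is two-sided (see \cite{Mo69}). This forces $P=0$.
\end{proof}

We need two results from index theory. For a countable group $G$, let $\mu_G:K_*(BG)\to K_*(C^*_rG)$ be the assembly map. The first result is due to Mishchenko and Kasparov; see \cite{Ka95}, \cite{KM85} and \cite{HR05}.

\begin{theorem*}[Mishchenko, Kasparov]
An even-dimensional Hermitian Poincar\'e complex of finitely generated projective modules over a unital $C^*$-algebra $B$ has a signature in $K_0(B)$. It is natural under unital $*$-homomorphisms, and it vanishes for contractible complexes. If $X$ is a closed oriented manifold of even dimension and $\varphi:\pi_1(X)\to G$ is a homomorphism, then the signature of $C_*(X;C^*_rG)$ equals $\mu_G(\varphi_*[D_X])$. Here $[D_X]\in K_0(X)$ is the class of the signature operator.
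\end{theorem*}

The second is the strong Novikov conjecture for linear groups \cite{GHW05}.

\begin{theorem*}[Guentner--Higson--Weinberger]
If $\La$ is a countable subgroup of $\GL_d(K)$ for a field $K$, then $\mu_\La$ is rationally injective.
\end{theorem*}

\begin{proposition}\label{prop:signature}
If $\La$ is a countable subgroup of some $\GL_d(\C)$ and $C(X;f,\theta)$ is contractible, then $f_*[X]=0$ in $H_n(\La;\Q)$.
\end{proposition}

\begin{proof}
If $n$ is odd, replace $X$ by $X\times S^1$ and $\La$ by $\La\times\Z$, and extend $\theta$ trivially. The new complex is the tensor product of the old one with the chain complex of $\R$, so it is contractible. The group $\La\times\Z$ is linear, and $f_*[X]\times[S^1]=0$ implies $f_*[X]=0$. So we may assume that $n$ is even.

Let $F<U(1)$ be the image of $\theta$, and put $G=\La\times F$ and $\varphi=(f,\theta)$. The inclusion of $F$ in $\C$ defines a $*$-homomorphism
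\[
p:C^*_rG=C^*_r\La\otimes\C[F]\longrightarrow C^*_r\La .
\]
It carries $C_*(X;C^*_rG)$ to $C^*_r\La\otimes_R C(X;f,\theta)$, which is contractible. By the theorem of Mishchenko and Kasparov,
\[
p_*\mu_G(\varphi_*[D_X])=0 .
\]

Let $\mathcal V$ be the flat bundle over $X$ with fiber $C^*_r\La$ and holonomy $f$, and let $L$ be the flat line bundle with holonomy $\theta$. By the definition of assembly, the left side above is the index of $D_X$ with coefficients in $L\otimes\mathcal V$. That is, it equals $\mu_\La\big(f_*([L]\cap[D_X])\big)$. A tensor power of $L$ is trivial, so $\operatorname{ch}(L)=1$ and $[L]=1$ in $K^0(X)\otimes\Q$. Hence $\mu_\La(f_*[D_X])$ is rationally zero.

By the theorem of Guentner, Higson and Weinberger, $f_*[D_X]=0$ in $K_0(B\La)\otimes\Q$. The component of degree $n$ of the Chern character of $[D_X]$ is a non-zero multiple of $[X]$. Therefore $f_*[X]=0$.
\end{proof}

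\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The Zariski closure $\overline A$ of $A$ is an abelian normal subgroup of the Zariski closure $\overline H$ of $H$. The hypotheses persist if we enlarge $A$ to $H\cap\overline A$, and we do so. Then $H/A$ embeds in the affine algebraic group $\overline H/\overline A$, and so it is linear.

We next choose a character. As a finitely generated linear group, $H$ is residually finite. Choose a normal subgroup $N\triangleleft H$ of finite index such that the support of $r$ injects into $H/N$. Put $H_1=AN$. The image of $r$ in the group algebra of the finite abelian group
\[
A/(A\cap N)\cong H_1/N
\]
is non-zero, so some character of this group does not vanish on it. We obtain a character $\theta:H_1\to U(1)$ with finite image such that $\theta(r)\neq0$.

Let $X=\widehat M/H_1$, which is a finite cover of $M$. Let $\La=H_1/A$, and let $f$ be the composite $\pi_1(X)\to H_1\to\La$. We also regard $\theta$ as a character of $\pi_1(X)$, and we set $C=C(X;f,\theta)$.

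Write $\C_\theta$ for the one-dimensional $\C[A]$-module given by $\theta$. The map $1\otimes h\mapsto\theta(h)\,hA$ identifies $\C_\theta\otimes_{\C[A]}\C[H_1]$ with the right $H_1$-module $R$ used to define $C$. Hence, as complexes of vector spaces,
\[
C\cong\C_\theta\otimes_{\C[A]}C_*(\widehat M;\C).
\]
Since $C_*(\widehat M;\C)$ is free over $\C[A]$, there is a spectral sequence
\[
E^2_{p,q}=\Tor_p^{\C[A]}\big(\C_\theta,H_q(\widehat M;\C)\big)\ \Longrightarrow\ H_{p+q}(C).
\]
The ring $\C[A]$ is commutative, so the action of $r$ on $E^2_{p,q}$ can be computed from either variable. From the first, $r$ acts as the non-zero scalar $\theta(r)$. From the second, it acts as zero whenever it annihilates $H_q(\widehat M;\C)$. So $E^2_{p,q}=0$ for all such $q$.

It follows that $H_j(C)=0$ for $j\leq n/2$ in case (a), and for $j<n/2$ in case (b). In case (b) we also have $\chi(X)=0$. Lemma \ref{lem:half} shows that $C$ is contractible, and Proposition \ref{prop:signature} gives $f_*[X]=0$.

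Finally, $f$ is surjective, and its kernel is amenable, being an extension of $A$ by $\pi_1(\widehat M)$. By Gromov's mapping theorem \cite[Section 3.1]{Gr82}, the map $f_*:H_n(X;\R)\to H_n(\La;\R)$ preserves the $\ell^1$-seminorm. Thus $\norm{X}=0$. Since the simplicial volume is multiplicative under finite covers, $\norm{M}=0$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

Let $M$ and $A$ be as in the {\bf Main Theorem}, and let $r\in\Z[A]$ be a non-zero annihilating element. The group $H$ is linear, since $\Aff(\R^n)<\GL_{n+1}(\R)$, and $\pi_1(\widehat M)=\ker\rho$ is amenable. To apply Theorem \ref{thm:criterion} we only need to arrange orientability.

Let $w:H\to\{\pm1\}$ be the sign of the determinant of the linear part, and let $H^+$ be its kernel. Then $\widehat M/H^+$ is an orientable cover of $M$ of degree at most two. Let $r\mapsto r^w$ be the ring automorphism of $\Z[A]$ given by $a\mapsto w(a)a$. Since $A$ is torsion-free abelian, $\Z[A]$ is a domain, and so $rr^w\neq0$. This element is fixed by the automorphism, so it is supported on $A\cap H^+$. It annihilates everything that $r$ does. Theorem \ref{thm:criterion}, applied to $\widehat M/H^+$, $A\cap H^+$ and $rr^w$, gives $\norm{M}=0$ under either form of the hypothesis.

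The last assertion of the {\bf Main Theorem} is the following.

\vskip 5pt

\noindent{\bf Fact 1:} If $H\cap\R^n$ is non-trivial and discrete, then $\chi(M)=0$.

\vskip 5pt

Indeed, $H\cap\R^n$ is then a lattice in its span, which has dimension $k\geq1$. The linear holonomy preserves this lattice. So the span defines a flat subbundle $\xi\subset TM$ with holonomy in $\GL_k(\Z)$. After passing to a finite cover, we may assume that $\xi$ and $TM$ are oriented. By a theorem of Sullivan \cite{Su75}, the real Euler class of a flat $\SL_k(\Z)$-bundle vanishes. Therefore $e(TM)=e(\xi)\cup e(TM/\xi)=0$ in real cohomology. This completes the proof of the {\bf Main Theorem}.

For the remaining results we need a standard observation.

\vskip 5pt

\noindent{\bf Fact 2:} If a finitely generated group $H<\GL_d(\R)$ has an infinite amenable normal subgroup $B$, then it has a non-trivial torsion-free abelian normal subgroup.

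\vskip 5pt

By the Tits alternative in characteristic zero \cite{Ti72}, $B$ is virtually solvable. So the identity component $\overline B{}^{\,0}$ of its Zariski closure is solvable. By Selberg's lemma, $H$ has a torsion-free normal subgroup $N$ of finite index. The group $B\cap\overline B{}^{\,0}\cap N$ is infinite, solvable, torsion-free and normal in $H$. The last non-trivial term of its derived series is the required subgroup.

\begin{proof}[Proof of Corollary \ref{cor:homotopy}]
Here $\widehat M=\widetilde M$. In case (1) let $A$ be given by {\bf Fact 2}, and in case (2) let $A=H\cap\R^n$. Choose $\tau\neq1$ in $A$.

Suppose that $\pi_j(M)\otimes\Q$ is finite dimensional for $2\leq j\leq m$. Then the $m$-th Postnikov stage of $\widetilde M$ has finite-dimensional rational homology in each degree. So the space $\bigoplus_{j\leq m}H_j(\widetilde M;\Q)$ is finite dimensional, and $P(\tau)$ annihilates it for some non-zero $P\in\Z[x]$. As $\tau$ has infinite order, $P(\tau)\neq0$ in $\Z[A]$. Now apply the {\bf Main Theorem}.
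\end{proof}

\section{Kleinian manifolds}\label{sec:kleinian}

We now prove Theorem \ref{thm:kleinian}. We enlarge $H$ to a Lie group with non-trivial identity component, in the manner of the hulls of Fried and Goldman \cite{FG83}. The following lemma shows that the larger group still acts on $\Om$.

\begin{lemma}\label{lem:hull}
Let a Lie group $G$ act smoothly on a manifold $Y$, and let $H<G$ be a cocompact lattice with $G=HG^0$. Suppose that $H$ acts properly discontinuously and cocompactly on an open set $\Om\subset Y$. Then $G$ preserves $\Om$ and acts properly on it.
\end{lemma}

\begin{proof}
Choose a compact set $K\subset\Om$ with $HK=\Om$, and a compact neighborhood $K'\subset\Om$ of $K$. There is a compact neighborhood $U$ of the identity in $G$ with $UK\subset K'$. Let $m$ be the number of $h\in H$ with $hK'\cap K'\neq\emptyset$. For every $y\in Y$, at most $m$ elements $h\in H$ satisfy $hy\in K'$.

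Fix $x\in\Om$. The group $G$ is unimodular, since it contains a lattice, and
\[
\vol\{g\in G: gx\in K'\}
=\int_{H\backslash G}\ \sum_{h\in H}\mathbf 1_{K'}(hgx)\,dg
\ \leq\ m\cdot\vol(H\backslash G)<\infty .
\]
Consider the closed set $\Sigma=\{g\in G:gx\in K\}$. Since $U\Sigma\, x\subset K'$, the set $U\Sigma$ has finite volume. If $\Sigma$ were not compact, it would contain infinitely many elements $g_i$ with the sets $Ug_i$ pairwise disjoint. These sets all have the same positive volume, which is impossible. So $\Sigma$ is compact.

It follows that $\{g\in G:gx\in\Om\}=H\Sigma$ is closed in $G$. This set is also open and contains the identity, so it contains $G^0$. Thus $G^0x\subset\Om$, and $G=HG^0$ preserves $\Om$.

Write $G=HC$ with $C$ compact, and let $K_1\subset\Om$ be compact. If $g=hc$ satisfies $gK_1\cap K_1\neq\emptyset$, then $h(CK_1)$ meets $K_1$. As $CK_1$ is a compact subset of $\Om$, there are only finitely many such $h$. So the action is proper.
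\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kleinian}]
The group $H$ is finitely generated, and it is discrete in $\Aff(\R^n)$ because it acts properly discontinuously on $\Om$. Let $A\triangleleft H$ be given by {\bf Fact 2}. Let $Z$ be the identity component, in the usual topology, of the Zariski closure of $A$ in $\Aff(\R^n)$. This is a closed connected abelian Lie group normalized by $H$. Replacing $A$ by its finite index subgroup $A\cap Z$, we may assume that $A<Z$.

Let $T$ be the maximal compact subgroup of $Z$. The image of $A$ in the vector group $Z/T$ is discrete and non-trivial, so it spans a subspace of some dimension $k\geq1$. Let $W<Z$ be the preimage of this subspace. Then $W\cong\R^k\times T$ is normalized by $H$, and $W/A$ is compact.

Put $G=HW$. This group is the product of $H$ with a compact set, so it is closed in $\Aff(\R^n)$ and contains $H$ as a cocompact lattice. Since $G/W$ is countable, $G^0=W$. By Lemma \ref{lem:hull}, $G$ acts properly on $\Om$.

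Let $x\in\Om$. Its stabilizer $W_x$ in $W$ is compact, hence contained in $T$. So the orbit $Gx$ has dimension at least $k$. The image of $Gx$ in $M$ is the compact manifold $H\backslash Gx$. It is covered by
\[
A\backslash Wx\cong W/AW_x ,
\]
which is a torus, and the covering is finite because the torus is compact. So $H\backslash Gx$ has virtually abelian fundamental group.

By the slice theorem for proper actions \cite{Pa61}, $Gx$ has an invariant neighborhood $G\times_{G_x}D$. Here $D$ is an open ball of dimension at most $n-k$, on which the compact group $G_x$ acts orthogonally. The image of this neighborhood in $M$ deformation retracts to $H\backslash Gx$, so it is amenable. Its image in $B=\Om/G$ is the open set $D/G_x$. This is homeomorphic to the image of $D$ under a polynomial map, given by generators of the ring of invariants, so it has dimension at most $n-k$.

Thus $B$ is a compact metrizable space of covering dimension at most $n-k$. The cover of $B$ by the sets $D/G_x$ therefore has a finite open refinement of multiplicity at most $n-k+1\leq n$. Its pullback under $M\to B$ is an amenable open cover of $M$ with the same multiplicity. Gromov's vanishing theorem \cite[Section 3.1]{Gr82} states that such a cover forces $\norm{M}=0$. If $M$ is not orientable, we apply it to the lifted cover of the orientation cover.

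For the second assertion, take $A=H\cap\R^n$ in the construction above. Then $T$ is trivial, and $W$ is the group of translations in the span of $A$. We have shown that $W$ preserves $\Om$. It acts freely, so all the compact manifolds $H\backslash Gx$ have dimension $k$. They are the leaves of the stated foliation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
The kernel of the linear part is $H\cap\R^n$, which is trivial by Theorem \ref{thm:kleinian}. Let $S$ be the identity component of the closure of the image of $H$ in $\GL_n(\R)$. Auslander's theorem \cite[Theorem 8.24]{Ra72} says the following: if a discrete subgroup of a Lie group is projected modulo a closed connected solvable normal subgroup, then the closure of its image has solvable identity component. So $S$ is solvable. If $S$ were non-trivial, its preimage in $H$ would be an infinite solvable normal subgroup. This would contradict Theorem \ref{thm:kleinian}.
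\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The range of degrees in Theorem \ref{thm:criterion} cannot be shortened. Let $n\geq4$, and let $N$ be a closed stably parallelizable hyperbolic $n$-manifold; these exist by \cite{Su79}. Apply surgery below the middle dimension \cite[Theorem 1.2]{Wa70} to the inclusion $N\to N\times S^1$. We get a bordant map $M\to N\times S^1$ which is $\lfloor n/2\rfloor$-connected. So $\pi_1(M)=\pi_1(N)\times\Z$ is linear. If $\tau$ generates the second factor, then $1-\tau$ annihilates $H_j(\widetilde M;\C)$ for all $j<\lfloor n/2\rfloor$. However, $M$ maps to $N$ with degree one, so $\norm{M}\geq\norm{N}>0$.

For every $n\geq 4$, then, the last degree in hypothesis (a) is needed. For odd $n$ the same is true of (b), and for even $n$ the condition $\chi(M)=0$ in (b) is needed. The proof of the {\bf Main Theorem} uses the affine structure only through the linearity of $H$, the orientation character and {\bf Fact 1}. To go further, one would have to use the developing map.

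The natural way to do so is through the foliation in the direction of the translations, as in Theorem \ref{thm:kleinian}. Whether its leaves are closed in the incomplete case is left open at the end of \cite{BCL}. Theorem \ref{thm:kleinian} shows that they are when $M$ is Kleinian. In general they are not, even under all the hypotheses of \cite{BCL}.

To see this, choose a real basis $\alpha,\beta$ of $\C$ such that $\alpha$, $\beta$ and $2\pi i$ are linearly independent over $\Q$. Let $M$ be the quotient of $\C\times\R$ by the lattice generated by
\[
(\alpha,0),\qquad(\beta,0),\qquad(2\pi i,1),
\]
with developing map $(z,t)\mapsto(e^z,t)$. The element $(a\alpha+b\beta+2\pi ic,\,c)$ of the lattice has holonomy
\[
(u,t)\longmapsto(e^{a\alpha+b\beta}u,\ t+c).
\]
So the holonomy is injective, and its translational subgroup is generated by $(u,t)\mapsto(u,t+1)$. The leaves are the images of the lines $\{z\}\times\R$. None of them is compact, because the lattice meets $\{0\}\times\R$ trivially.

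Neither of our two methods therefore answers the following.

\begin{question*}
Let $M$ be a closed affine manifold whose holonomy is injective and contains a non-trivial translation. Must $\norm{M}=0$, with no assumption on the homology of $\widetilde M$?
\end{question*}

\end{document}
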